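\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Exact multiplicity for an indefinite Neumann problem]{The exact number of positive solutions to an indefinite Neumann problem with a step weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the solutions $0<u<1$ of $-u''=a_{\lambda,\mu}(t)u^2(1-u)$, $u'(0)=u'(1)=0$, where the weight equals $\lambda$ on $[0,\sigma]\cup[1-\sigma,1]$ and $-\mu$ in between. Feltrin, Sovrano and Tellini found at least eight solutions for $\lambda\ge\lambda^*$ and large $\mu$, with $\lambda^*$ sharp. For every $\lambda\geq\lambda^*$, $\mu>0$ and $\sigma$ we determine the exact number: as $\mu$ grows, it is $0,1,2,4,6,8$. For $\lambda<\lambda^*$ we determine the existence range and the number of symmetric solutions. For every $\lambda$, there is at most one solution when the weight has non-negative mean.
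\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the Neumann problem
\begin{equation}\label{P}
\begin{cases}
\,-u''=a_{\lambda,\mu}(t)\,g(u), & t\in(0,1),\\
\,u'(0)=u'(1)=0,
\end{cases}
\qquad g(u)=u^2(1-u),
\end{equation}
where $\lambda,\mu>0$, $\sigma\in(0,\frac12)$, and
\[
a_{\lambda,\mu}=\lambda\ \text{ on }[0,\sigma]\cup[1-\sigma,1],\qquad a_{\lambda,\mu}=-\mu\ \text{ on }(\sigma,1-\sigma).
\]

\begin{definition*}
By a \emph{solution} we mean a function $u\in W^{2,\infty}(0,1)$ satisfying \eqref{P}, with $0<u<1$ on $[0,1]$. It is \emph{symmetric} if $u(1-t)\equiv u(t)$.
\end{definition*}

Problem \eqref{P} describes the steady states of a migration--selection model with complete dominance \cite{LN}. For general weights, lower bounds on the number of solutions were obtained by shooting \cite{FS} and by degree theory \cite{BFS}; see also \cite{N20}. The closest work is that of Feltrin, Sovrano and Tellini \cite{FST}, who studied \eqref{P} itself. Three of their thresholds are explicit. Put
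\[
G(u)=\frac{u^3}{3}-\frac{u^4}{4},\qquad T_0(s)=\int_0^s\frac{\mathrm du}{\sqrt{2(G(s)-G(u))}}.
\]
Then
\[
\lambda^*=\frac{(\min T_0)^2}{\sigma^2},\qquad \mu_2^*=\frac{2\lambda\sigma}{1-2\sigma},
\]
and we let $\mu_1^*<\mu_2^*$ be the smallest positive root of
\[
\sqrt\mu\,\tan\bigl(\sqrt\mu\,(\tfrac12-\sigma)\bigr)=\sqrt\lambda\,\tanh(\sqrt\lambda\,\sigma).
\]
For $\lambda\ge\lambda^*$, \cite[Theorem~1.2]{FST} gives at least $1$, $2$, $4$ and $8$ solutions beyond four successive values of $\mu$. Exact counts appear there only under a hypothesis on the time-maps which is suggested by numerics \cite[Section~6]{FST}. Our main result needs no such hypothesis.

\begin{theorem}\label{T1}
Let $\lambda\ge\lambda^*$. There exist $\mu_4^*$ and $\mu_8^*$, with $\frac54\mu_2^*<\mu_4^*<\mu_8^*$, such that the exact number of solutions of \eqref{P} is as follows:
\[
\begin{array}{c|cccccc}
\mu&(0,\mu_1^*]&(\mu_1^*,\mu_2^*]&(\mu_2^*,\mu_4^*]&(\mu_4^*,\mu_8^*)&\{\mu_8^*\}&(\mu_8^*,+\infty)\\ \hline
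\text{solutions}&0&1&2&4&6&8\\
\text{symmetric ones}&0&1&2&2&2&2
\end{array}
\]
\end{theorem}

Below $\lambda^*$ we have the following counterpart.

\begin{theorem}\label{T2}
Let $0<\lambda<\lambda^*$. There exists $\mu^{**}>\mu_2^*$ such that \eqref{P} has:
\begin{enumerate}
\item[$(i)$] no solution if $\mu\le\mu_1^*$ or $\mu>\mu^{**}$;
\item[$(ii)$] exactly one solution if $\mu_1^*<\mu\le\mu_2^*$ or $\mu=\mu^{**}$;
\item[$(iii)$] exactly two symmetric solutions if $\mu_2^*<\mu<\mu^{**}$, and no other solution if in addition $\lambda\le6/\sigma$.
\end{enumerate}
\end{theorem}

These theorems also settle the two conjectures stated in \cite{FST}; see Remark~\ref{Rconj}. One case remains open: we do not count the non-symmetric solutions when $6/\sigma<\lambda<\lambda^*$ and $\mu_2^*<\mu<\mu^{**}$.

The weight has non-negative mean precisely when $\mu\le\mu_2^*$. Hence the uniqueness conjectured by Lou and Nagylaki \cite{LN} for such weights holds for \eqref{P} and every $\lambda$. It fails for other weights \cite{NS}, and it was proved for large $\lambda$, under additional assumptions, in \cite{N16}. Exact multiplicity results for other indefinite problems concern power nonlinearities with two-step weights \cite{BFZ,Ca}, superlinear Dirichlet problems \cite{FT}, and a Minkowski-curvature problem on short intervals \cite{Xi}. None of them covers \eqref{P}.

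We work with connection times, as in \cite{LTZ,FST}, and with the values of $G$ as coordinates, as in \cite{BFZ}. In Proposition~\ref{Pshape} we adapt to a discontinuous weight an idea of Korman, Li and Ouyang \cite{KLO}: the direction of a turning point is found by comparing $u'$ with a solution of the linearized equation. The non-symmetric solutions are counted through a monotone quantity and a convexity property. All decimal constants below are values of explicit expressions, rounded in the safe direction.

Sections~\ref{S2} and~\ref{S3} treat the intervals where the weight is positive and negative, respectively. Section~\ref{S4} studies the connection times for $\lambda\geq\lambda^*$. The theorems are proved in Section~\ref{S5}, and Section~\ref{S6} discusses the bifurcation diagrams. Two computations are deferred to the appendices.

\section{Phase-plane analysis where the weight is positive}\label{S2}

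We take $\sqrt\lambda\,t$ as the new time and set
\[
c=\sqrt\lambda\,\sigma,\qquad \ell_0=\sqrt\lambda\,(\tfrac12-\sigma),\qquad K=\mu/\lambda,\qquad \kappa=1+1/K .
\]
The equation becomes $-u''=a\,g(u)$, with $a=1$ on two intervals of length $c$ and $a=-K$ on the interval of length $2\ell_0$ between them.

For functions $f$ of $u\in(0,1)$, define
\[
\cE f=\frac{6G}{g}f',\qquad \gamma=\frac{6Gg'}{g^2}-3,\qquad \cD f=\cE f-\gamma f,\qquad \omega=-\cD\gamma .
\]
Thus $\cD1=-\gamma$ and $\cE(f/g)=(\cD f-3f)/g$. With $p=1/(1-u)$ one has $\cE p=\frac12p(p-1)(p+3)$, and therefore
\begin{equation}\label{gam}
\begin{gathered}
\gamma=\tfrac12(3-p^2),\qquad \omega=3\gamma^2-3\gamma+p^3=1+\tfrac14(p-1)^2(3p^2+10p+5),\\
\omega-\gamma^2=-\cE\gamma=\tfrac12p^2(p-1)(p+3)\ge2(1-\gamma),\\
\cE\omega=\tfrac32p^2(p+2)(p+3)(p-1)^2\ge\omega-1 .
\end{gathered}
\end{equation}
So $\gamma<1$ is decreasing and vanishes at $u_0=1-1/\sqrt3$, while $\omega>1$ is increasing and $\cD\omega\ge-\gamma$. Moreover $\gamma/g$ is decreasing, since $\cE(\gamma/g)=-(3\gamma^2+p^3)/g$.

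Let $u$ solve $-u''=g(u)$, $u(0)=s$, $u'(0)=0$. It vanishes at the time $T_0(s)$. We put $Y=G(s)$, and \emph{a dot denotes the derivative with respect to $\tau=\frac16\log Y$}.

\begin{lemma}\label{LT}
The function $T_0$ tends to $+\infty$ at $0$ and $1$, and it has a unique critical point $s^*\in[\frac12,\frac23]$. Moreover,
\[
\sqrt{10}<T_0(s)\le\frac{1.72}{\sqrt{s(1-s)}},\qquad \dot T_0=-\int_0^{T_0}\gamma(u)\dd t,\qquad \ddot T_0\ge5T_0\ \text{ for }s\ge s^*.
\]
\end{lemma}

\begin{proof}
We have
\[
T_0(s)=\sqrt{\frac32}\int_0^1\frac{\mathrm dr}{\sqrt{1-r^3}\,\sqrt{s(1-s\nu(r))}},\qquad \frac{3+r^3}{4}\le\nu(r):=\frac{3(1-r^4)}{4(1-r^3)}\le1 .
\]
This gives the limits and shows that the critical points lie in $[\frac12,\frac23]$. The measure $(1-r^3)^{-1/2}\mathrm dr$ has mass $I_0$ with $\frac32I_0^2=2.949\dots$, and the mean of $r^3$ with respect to it is $\frac25$. The upper bound follows, and Jensen's inequality yields $T_0^2\ge2.949/(s(1-0.85s))>10$.

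With $F=1/(g\circ G^{-1})$ we also have $T_0=\sqrt{2Y}\int_0^1F(Y(1-r^2))\dd r$. Differentiation gives the formula for $\dot T_0$, and $\ddot T_0=\int_0^{T_0}\omega(u)\dd t>0$. Finally, $p^3=(3-2\gamma)^{3/2}\ge3\sqrt3(1-\gamma)$, so $\ddot T_0\ge3\sqrt3\,T_0+(3+3\sqrt3)\dot T_0$.
\end{proof}

Let $I=\{s:T_0(s)>c\}$. If $\lambda<\lambda^*$, then $I=(0,1)$. If $\lambda\ge\lambda^*$, then $c^2>10$ and $I=(0,s_0)\cup(s_1,1)$ with $s_0\le s^*\le s_1$. For $s\in I$ put
\[
x=u(c),\qquad y=G(x),\qquad v=-u'(c)=\sqrt{2(Y-y)},\qquad z=v/g(x).
\]
\emph{Outside integrals, $g$, $\gamma$ and $\omega$ written without argument are evaluated at $x$.} Using $w=|u'|$ as the variable and $\Phi=(f/g)\circ G^{-1}$, we write
\[
\langle f\rangle_+:=\int_0^cf(u)\dd t=\int_0^v\Phi(Y-w^2/2)\dd w .
\]
Regard the last integral as a function of $(Y,v)$. Integrating $\frac{\mathrm d}{\mathrm dw}(w\Phi)$ gives
\begin{equation}\label{dplus}
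6Y\partial_Y\langle f\rangle_+=\langle\cD f\rangle_+-3zf(x),\qquad \partial_v\langle f\rangle_+=f(x)/g .
\end{equation}
Set
\[
C=\langle\gamma\rangle_+,\qquad M=\langle\omega\rangle_+,\qquad V=C+3z .
\]
Since $\langle1\rangle_+=c$ is constant on $I$, \eqref{dplus} gives the first formula below, and then the others:
\begin{equation}\label{flow}
\dot v=gV,\qquad \dot y=6y-vgC,\qquad \dot C=\gamma C-M,\qquad \dot M=\langle\cD\omega\rangle_++\omega C\ge(\omega-1)C .
\end{equation}

\section{Phase-plane analysis where the weight is negative}\label{S3}

For $t>c$, continue $u$ as a solution of $u''=Kg(u)$. Put
\[
b=y-\frac{v^2}{2K}=Y-\frac{\kappa v^2}{2},\qquad J=\{s\in I:b>0\}.
\]
The function $u$ reaches a positive minimum $m=G^{-1}(b)$ if and only if $s\in J$. It does so at the time $t_0=c+\ell$, where
\begin{equation}\label{ell}
\ell=\int_m^x\frac{\mathrm du}{\sqrt{2K(G(u)-b)}},\qquad y=\frac{Y+Kb}{1+K}.
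\end{equation}
Every solution of \eqref{P} has exactly one interior critical point, and it lies where the weight is negative. Cutting there, we see that the solutions correspond bijectively to the pairs $(s,\tilde s)\in J^2$ such that
\begin{equation}\label{match}
b(s)=b(\tilde s),\qquad \ell(s)+\ell(\tilde s)=2\ell_0 .
\end{equation}
The symmetric solutions are those with $s=\tilde s$. By \eqref{ell}, at equal values of $b$ a larger $s$ gives a larger $\ell$.

The set $J$ contains all $s$ close to $0$ or to $1$. As $s\to0$ we have $u/s\to1$ and $v\sim cs^2$, while as $s\to1$ we can linearize at $u=1$. As in \cite{FST}, this gives
\begin{equation}\label{lim}
\ell(0^+)=\frac cK,\qquad \ell(1^-)=\frac1{\sqrt K}\arctan\frac{\tanh c}{\sqrt K}<\ell(0^+).
\end{equation}
At any boundary point of $J$ in $(0,1)$ we have $b=0$ and $x>0$, so $\ell\to+\infty$ there.

We also write
\[
\langle f\rangle_-:=K\int_c^{t_0}f(u)\dd t=\int_0^v\Phi\Bigl(b+\frac{w^2}{2K}\Bigr)\dd w,\qquad B=\langle1\rangle_-=K\ell,\qquad D=\langle\gamma\rangle_- .
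\]
As for \eqref{dplus},
\begin{equation}\label{dminus}
6b\,\partial_b\langle f\rangle_-=\langle\cD f\rangle_--3zf(x),\qquad \partial_v\langle f\rangle_-=f(x)/g .
\end{equation}
Since $\gamma/g$ is decreasing, $D\ge\gamma z\ge C$. With $q=\kappa vgC/(6b)$, formulas \eqref{flow} and \eqref{dminus} give
\begin{equation}\label{Bdot}
\dot b=6b(1-q),\qquad \dot B=V-(1-q)(D+3z).
\end{equation}
If $\dot b\le0$, then $q\ge1$, so $D\ge C>0$. Therefore
\begin{equation}\label{imp}
\dot b\le0\quad\Longrightarrow\quad\dot\ell>0 .
\end{equation}

\begin{lemma}\label{Lvar}
Near a point where $\dot b>0$, use $m$ as the parameter. Put $\phi=\partial_mu$ and $j=g(u)\phi'-g'(u)u'\phi$. Then $\phi>0$ on $[0,t_0]$, and the function $\theta=\phi/u'$ satisfies $a\theta'>0$. Moreover,
\begin{gather}
j'=-g''(u)u'^2\phi,\qquad j(0)=0,\qquad j(t_0)=-Kg(m)^2\ell_m,\label{j}\\
\mathcal I:=\int_0^{t_0}a\,g''(u)\phi^3\dd t=Kg(m)\ell_{mm}+2Kg'(m)\ell_m-K^2g(m)^2\ell_m^3 .\label{I}
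\end{gather}
\end{lemma}

\begin{proof}
We have $\phi(t_0)=1$ and $\phi(0)>0$, and $\phi(c)>0$ by \eqref{ell}. The Wronskian $u'^2\theta'=\phi'u'-\phi u''$ equals $g(s)\phi(0)$ on $(0,c)$ and $-Kg(m)$ on $(c,t_0)$. Hence $a\theta'>0$ and $\theta\le\theta(c)<0$, so $\phi>0$.

Let $\chi=\partial_m^2u$. Differentiating $u(t_0)=m$ and $u'(t_0)=0$ twice with respect to $m$ gives, at $t_0$,
\[
\phi'=-Kg(m)\ell_m,\qquad \chi=-\phi'\ell_m,\qquad \chi'=-2Kg'(m)\ell_m-Kg(m)\ell_{mm}.
\]
The variational equations give the formula for $j'$ and $(\phi'\chi-\phi\chi')'=a\,g''(u)\phi^3$. The claims follow.
\end{proof}

\begin{proposition}\label{Pshape}
Every critical point of $\ell$ is a non-degenerate local maximum. There exist $0<s_-\le s_+<1$ such that $\dot\ell>0$ on $(0,s_-)$ and $\dot\ell<0$ on $(s_+,1)$. Either $J=(0,1)$ and $s_-=s_+$, or $J=(0,s_-)\cup(s_+,1)$.
\end{proposition}

\begin{proof}
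Let $\dot\ell=0$. By \eqref{imp}, Lemma~\ref{Lvar} applies, and $j(0)=j(t_0)=0$. As $t$ grows, $g''(u)=2-6u$ changes sign at most once, from negative to positive. So $j>0$ on $(0,t_0)$. Near the endpoints, $j$ vanishes to third order and $\theta$ has simple poles. Integrating by parts on $(0,c)$ and on $(c,t_0)$, we get
\[
\mathcal I=-\int_0^{t_0}a\,j'\theta^2\dd t=2\int_0^{t_0}j\,\theta\,a\theta'\dd t-(1+K)\,j(c)\,\theta(c)^2<0 .
\]
By \eqref{I}, $\ell_{mm}<0$. Thus $\ell$ has no local minimum.

By \eqref{imp} and \eqref{j}, $\dot\ell>0$ for $s\le\frac13$. The remaining claims follow from \eqref{lim} and from the blow-up of $\ell$ at the other boundary points of $J$.
\end{proof}

\begin{proposition}\label{Psym}
For each $s\in I$ there is exactly one $K=k(s)$ such that $\ell=\ell_0$, and $\ell>\ell_0$ holds only if $K<k(s)$. The function $k$ is smooth, with $\lambda k(0^+)=\mu_2^*$ and $\lambda k(1^-)=\mu_1^*$.
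\begin{enumerate}
\item[$(i)$] If $\lambda\ge\lambda^*$, then $k$ increases strictly to $+\infty$ on $(0,s_0)$ and decreases strictly from $+\infty$ on $(s_1,1)$.
\item[$(ii)$] If $\lambda<\lambda^*$, then $k$ has exactly one critical point, which is its maximum.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $s$. For $K>v^2/(2y)$ we have $\ell=K^{-1}\int_0^vF\bigl(y-\frac{v^2-w^2}{2K}\bigr)\dd w$, so
\[
\partial_K\ell=-\frac1{K^2}\int_0^v\frac{g(u)^2+(y-G(u))g'(u)}{g(u)^3}\dd w .
\]
Where $g'(u)<0$ we have $y-G(u)\le(1-u)g(u)$, and $g(u)+(1-u)g'(u)=2u(1-u)^2>0$. Hence $\partial_K\ell<0$, and $\ell$ decreases from $+\infty$ to $0$ as $K$ grows.

This defines $k$. Its limits at $0$ and $1$ follow from \eqref{lim}, and $k>v^2/(2y)\to+\infty$ at $s_0$ and $s_1$. By Proposition~\ref{Pshape}, every critical point of $k$ is a strict local maximum, and $k(s)>k(0^+)$ for small $s$. Since $k(1^-)<k(0^+)$, both claims follow.
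\end{proof}

\section{Analysis of the connection times for $\lambda\ge\lambda^*$}\label{S4}

In this section and in the appendices, $\lambda\ge\lambda^*$. Hence $c^2>10$, $J=(0,s_-)\cup(s_+,1)$, and $s_-<s_0\le s_1<s_+$.

\subsection{The three branches}
The quantities $b=Y-\kappa v^2/2$ and $q$ also make sense for $\kappa=1$, when $b=y$. For $\kappa\ge1$ and $b>0$, put
\[
e=\frac{6b}{\kappa v^2}=\frac{3b}{Y-b},\qquad \rho=\frac{b}{\kappa y}\in(0,1],\qquad L=e+6-(3+\gamma)\rho .
\]
Then $C=eqz$, and \eqref{flow} gives
\begin{equation}\label{sys}
\begin{gathered}
\dot y=6y(1-q\rho),\qquad \dot z=z\bigl(eq-\gamma+(3+\gamma)q\rho\bigr),\qquad \dot e=-qe(6+2e),\\
\dot\rho=-6q\rho(1-\rho),\qquad \dot q=2\gamma q+Lq^2-\frac{M}{ez}.
\end{gathered}
\end{equation}
By \eqref{flow}, $Ce^{-\int\gamma\,\mathrm d\tau}$ (with the exponential function here) is strictly decreasing. Since $C\to-\dot T_0(s_0)\ge0$ as $s\to s_0$, we have $C>0$ on $(0,s_0)$. Hence $\gamma>0$ there, and where also $b>0$ we may set
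\[
R=\dot q/q=2\gamma+Lq-M/C .
\]
The following lemma is proved in Appendix~\ref{AppA}.

\begin{lemma}\label{Lkey}
Let $\kappa\ge1$, $s<s_0$ and $b>0$.
\begin{enumerate}
\item[$(i)$] If $R=0$, then $\dot R<0$.
\item[$(ii)$] If $\gamma\ge0.9$ and $\dot z\ge0$, then $b^{1/3}R/q^2$ has negative derivative.
\end{enumerate}
\end{lemma}

The next two lemmas verify the hypotheses of $(ii)$.

\begin{lemma}\label{Lx}
On $(0,s_0)$ we have $x<5/(6c^2)<\frac1{12}$, and hence $\gamma>0.9$. Moreover, $\dot y<0$ on $[\frac15,s_0)$.
\end{lemma}

\begin{proof}
Define $\bar s<\frac15$ by $\bar s(1-\bar s)c^2=1.6$. Let $s\le\bar s$, $t\le c$ and $r=s(1-s)t^2\le1.6$. From $u''\ge-g(s)$ we get $u\ge s(1-r/2)$. Hence $g(u)\ge g(s)(1-r)$, and so $u\le s(1-r/2+r^2/12)$. The function $r-r^2/2+r^3/12$ is increasing and is less than $\frac23$ at $r=1.6$. Thus $x<\frac23/(0.8c^2)=5/(6c^2)$.

Now let $s=\bar s$. Then $g'(u)\ge(2-3s)u\ge2.8c^{-2}(1-0.8t^2/c^2)$. For $\zeta=\cos(\pi t/2c)$,
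\[
\frac{\int_0^cg'(u)\zeta^2\dd t}{\int_0^c\zeta^2\dd t}\ge\frac{2.8}{c^2}\Bigl(1-0.8\Bigl(\frac13-\frac2{\pi^2}\Bigr)\Bigr)>\frac{2.5}{c^2}>\frac{\int_0^c\zeta'^2\dd t}{\int_0^c\zeta^2\dd t}.
\]
So $\partial_su$, which solves the linearized equation with zero derivative at $t=0$, vanishes in $(0,c)$. Since $\partial_su/u'$ is increasing, $\partial_su(c)<0$. That is, $\dot y<0$ at $\bar s$.

Take $\kappa=1$, so that $\dot y=6y(1-q)$ and $q(\bar s)>1$. If $q\le1$ at a later point, then by Lemma~\ref{Lkey}$(i)$ $q$ decreases from there on. Then $y$ increases up to $s_0$, although $y\to0$ at $s_0$. So $\dot y<0$ on $[\bar s,s_0)$.
\end{proof}

\begin{lemma}\label{LV}
On $(0,s_0)$ we have $\dot V>0$ and $\dot z>0$.
\end{lemma}

\begin{proof}
Since $\dot C=\gamma C-M<0$, it suffices to show that $\dot V>0$.

Let $s\le\frac15$. By \eqref{dplus},
\[
V=-6Y\partial_Y\langle1\rangle_+=\int_0^c\frac{Y}{G(u)}(3+\gamma(u))\dd t .
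\]
By \eqref{flow} with $t$ in place of $c$, the $\tau$-derivative of $G(u(t))$ is $6G(u)(1-\varepsilon)$, where
\[
\varepsilon=\frac{|u'|g(u)}{6G(u)}\int_0^t\gamma(u)\ge0.7\,t^2\frac{g(u)^2}{6G(u)}=\frac{0.7\,t^2g'(u)}{3+\gamma(u)} .
\]
For $u\le\frac15$ we have $\omega-\gamma^2=\frac{u(4-3u)}{2(1-u)^4}\le3g'(u)$. Hence
\[
\dot V=\int_0^c\frac Y{G}\bigl(6\varepsilon(3+\gamma)-(\omega-\gamma^2)(1-\varepsilon)\bigr)\dd t\ge\int_0^c\frac{Yg'(u)}{G(u)}(4t^2-3)\dd t .
\]
This is positive, because $g'(u)/G(u)$ increases with $t$ and $\int_0^c(4t^2-3)\dd t>0$.

Let $\frac15\le s<s_0\le\frac23$. Then $\dot v\ge3v$ and $\dot y<0$, so $\dot V\ge9z-M$. Moreover $c<T_0(s)\le4.3$, $M\le\omega(s)c$, and
\[
z\ge\frac{\sqrt{2(G(s)-G(1/12))}}{g(1/12)}.
\]
If $s\le\frac12$, then $z>10$ and $\omega(s)\le10.25$. If $s\ge\frac12$, then $z>35$ and $\omega(s)\le63$. In both cases $9z>M$.
\end{proof}

Return to $\kappa>1$. We have $q\to0$ as $s\to0$ and $q\to+\infty$ as $s\to s_-$. By Lemma~\ref{Lkey}$(i)$, $R>0$ on $(0,s_-)$. So $q=1$ at exactly one point $\hat s\in(0,s_-)$, and we mark the values at $\hat s$ by a hat. Since $\dot b<\dot y$, Lemma~\ref{Lx} gives
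\begin{equation}\label{hat}
\hat s<\tfrac15,\qquad \hat m<5/(6c^2)<\tfrac1{12}.
\end{equation}
The function $b$ increases from $0$ to $\hat b$ on $(0,\hat s]$ and decreases to $0$ on $[\hat s,s_-)$. By \eqref{imp} and Proposition~\ref{Pshape}, it increases from $0$ to $G(1)$ on $(s_+,1)$.

Thus each level $b\in(0,\hat b]$ is attained once on each of these three \emph{branches}, and higher levels are attained only once. We index the corresponding quantities by $1,2,3$ and regard them as functions of $b$. Then $\ell_1\le\ell_2<\ell_3$, with equality only at $\hat b$. Moreover, $\ell_2$ and $\ell_3$ are strictly decreasing and tend to $+\infty$ as $b\to0$.

\subsection{The sums $\ell_i+\ell_j$}
Let $\beta=\frac16\log b$ and $\partial=\mathrm d/\mathrm d\beta=(1-q)^{-1}\mathrm d/\mathrm d\tau$. Put $\xi=q/(1-q)$. By \eqref{Bdot},
\begin{equation}\label{dB}
\partial B=V\xi-(D-C)=(3+e)z\xi-D .
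\end{equation}

\begin{proposition}\label{Psum}
On $(0,\hat b]$ the following hold.
\begin{enumerate}
\item[$(i)$] The sums $\ell_1+\ell_2$ and $\ell_2+\ell_3$ are strictly decreasing.
\item[$(ii)$] The sum $\ell_1+\ell_3$ is strictly convex in $\beta$, and it attains its minimum at an interior point.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ Only $\ell_1+\ell_2$ needs a proof. We have $\partial(\xi^{-2})=-2R/q^2$, and $\xi^{-2}$ vanishes at $\hat s$. Therefore
\[
\xi_1^{-2}-\xi_2^{-2}=2\int_\beta^{\hat\beta}\Bigl(\frac{R_1}{q_1^2}-\frac{R_2}{q_2^2}\Bigr)\dd\beta .
\]
By Lemmas~\ref{Lkey}--\ref{LV}, $b^{1/3}R/q^2$ is strictly decreasing on $(0,s_-)$, so the integrand is positive. Hence $0<\xi_1<-\xi_2$. Since $0<V_1<V_2$ and $D\ge C$, formula \eqref{dB} gives $\partial(B_1+B_2)<0$.

$(ii)$ Appendix~\ref{AppB} shows that $\partial^2\ell_1\ge0$ and $\partial^2\ell_3>0$. The sum tends to $+\infty$ as $b\to0$, and $\partial B_1\to+\infty$ as $b\to\hat b$ by \eqref{dB}.
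\end{proof}

\subsection{Dependence on $K$}
Define $\Lambda_4(K)=2\hat\ell$ and $\Lambda_8(K)=\min(\ell_1+\ell_3)$.

\begin{proposition}\label{PK}
The functions $\Lambda_4$ and $\Lambda_8$ are continuous and strictly decreasing, and they tend to $0$ as $K\to+\infty$. Moreover,
\[
\frac54\cdot\frac{2c}K<\Lambda_4(K)<\Lambda_8(K).
\]
\end{proposition}

\begin{proof}
The point $\hat s$ depends smoothly on $K$, because $R>0$. The continuity of $\Lambda_8$ follows from Proposition~\ref{Psum}$(ii)$. Also, $\ell_1+\ell_3>\ell_1+\ell_2\ge2\hat\ell$.

At fixed $s$, the level $b$ increases with $K$, and so does $\hat b$. At fixed $b$, on branches 1 and 3, $s$ therefore decreases as $K$ grows. By \eqref{ell}, so do $x$ and $\sqrt K\,\ell$. Hence $\sqrt K\,\Lambda_8$ is decreasing. This proves the claims on $\Lambda_8$ and gives the limit of $\Lambda_4$.

We now work at $\hat s$, where $q=1$, $e=C/z\le1$ and $B\ge z\ge c$. At fixed $s$ we have $K\partial_Kb=y-b$, whence
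\[
K\partial_K\log q=-\frac yb(1-\rho),\qquad K\partial_KB=-\frac{y-b}{6b}(D+3z)+\frac{B-z}2 .
\]
Since $\dot q=R$, $\dot B=(3+e)z$ and $D+3z\ge3.9z$, we obtain
\begin{align*}
K^2\frac{\mathrm d\hat\ell}{\mathrm dK}&=(3+e)z\,\frac{y(1-\rho)}{bR}-\frac{y-b}{6b}(D+3z)-\frac{B+z}2\\
&\le\frac{zy}{b}\Bigl(\frac{(3+e)(1-\rho)}R-0.65\Bigr).
\end{align*}
By \eqref{hat}, $M/C\le\omega(\frac15)/\gamma(\frac15)<1.9$, so $R\ge1.9+e+4(1-\rho)$. As $e\le1$, the last bracket is negative.

It remains to show that $B>\frac54c$ at $\hat s$. On $[b,Y]$, the logarithmic derivative of $F$ at $r=G(u)$ is $-(3+\gamma(u))/(6r)$. So $F$ is convex there, and $r^{3/5}F(r)$ is decreasing. Convexity gives
\[
B\ge vF\Bigl(\frac{2b+y}3\Bigr),\qquad c\le v\,\frac{F(y)+2F(Y)}3 .
\]
Moreover, $Y/b=1+3/e\ge4$. If $y\ge2b$, then $B\ge(3/2)^{3/5}z>\frac54c$. Otherwise $Y\ge2y$, and $c\le\frac13(1+2^{2/5})z<\frac45B$.
\end{proof}

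\section{Proofs of Theorem~\ref{T1} and Theorem~\ref{T2}}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T1}]
The symmetric solutions are the roots of $\lambda k(s)=\mu$, and Proposition~\ref{Psym}$(i)$ counts them.

The others come in mirror pairs. By \eqref{match}, the pairs correspond to the roots of $\ell_1+\ell_2=2\ell_0$ and of $\ell_2+\ell_3=2\ell_0$ in $(0,\hat b)$, and to the roots of $\ell_1+\ell_3=2\ell_0$ in $(0,\hat b]$. All three sums tend to $+\infty$ as $b\to0$. We apply Proposition~\ref{Psum}.

The equation $\ell_1+\ell_2=2\ell_0$ has one root if $2\ell_0>\Lambda_4$, and none otherwise.

Let $\Lambda>\Lambda_8$ be the common value of $\ell_1+\ell_3$ and $\ell_2+\ell_3$ at $\hat b$. The equation $\ell_2+\ell_3=2\ell_0$ has one root if $2\ell_0>\Lambda$, and none otherwise. The equation $\ell_1+\ell_3=2\ell_0$ has no root if $2\ell_0<\Lambda_8$, one if $2\ell_0=\Lambda_8$, two if $\Lambda_8<2\ell_0\le\Lambda$, and one if $2\ell_0>\Lambda$. Together, these two equations give $0$, $1$ or $2$ pairs according as $2\ell_0$ is less than, equal to, or greater than $\Lambda_8$.

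By Proposition~\ref{PK}, there are unique $\mu_4^*<\mu_8^*$ such that $\Lambda_i(\mu_i^*/\lambda)=2\ell_0$, and $\mu_4^*>\frac54\lambda c/\ell_0=\frac54\mu_2^*$. Since $\Lambda_4$ and $\Lambda_8$ are strictly decreasing, the table follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $\mu^{**}=\lambda\max k$. Proposition~\ref{Psym}$(ii)$ gives the stated numbers of symmetric solutions.

Let $s<\tilde s$ satisfy \eqref{match}. Then $\ell(s)<\ell_0<\ell(\tilde s)$, so $K<k(\tilde s)$ and $\mu<\mu^{**}$. We claim that $s<s_-$. This is clear if $[s,\tilde s]\not\subset J$. Otherwise $\dot b$ vanishes in $(s,\tilde s)$, and the claim follows from \eqref{imp}. Hence $\ell_0>\ell(s)>\ell(0^+)=c/K$, that is, $\mu>\mu_2^*$. This proves $(i)$ and $(ii)$.

Finally, let $\lambda\le6/\sigma$ and $\mu>\mu_2^*$. Then $\kappa<1/(2\sigma)$, so $c^2<\kappa c^2<3$. We show that $b$ is strictly increasing in $s$, which excludes non-symmetric solutions. If $s>\frac23$, then $x\ge s-\frac2{27}c^2>u_0$, so $C<0$ and $\dot b=6b-\kappa vgC>0$ on $J$. If $s\le\frac23$, then $0\le g'(u)\le\frac13$, so $0<\partial_su\le1$ on $[0,c]$. Hence $\partial_sv\le c/3$ and $v\le cg(s)$, and
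\[
\partial_sb=g(s)-\kappa v\,\partial_sv\ge g(s)(1-\kappa c^2/3)>0 .
\]
In particular $J=(0,1)$, since $b$ cannot return to $0$. This completes the proof.
\end{proof}

\section{Bifurcation diagrams and final remarks}\label{S6}

For $\lambda\ge\lambda^*$, the proof of Theorem~\ref{T1} describes the whole solution set in the $(\mu,u(0))$-plane. The symmetric solutions form two monotone unbounded curves, which leave $u\equiv1$ at $\mu_1^*$ and $u\equiv0$ at $\mu_2^*$. One mirror pair branches off the second curve, supercritically, at $\mu_4^*$. Four more solutions appear at two supercritical turning points at $\mu_8^*$. This is the diagram drawn in \cite[Section~6.1]{FST} under the hypothesis mentioned in the introduction.

For $\lambda<\lambda^*$, the symmetric solutions form a single arc from $u\equiv1$ to $u\equiv0$, with exactly one turning point.

\begin{remark}\label{Rconj}
In \cite[Remark~5.1]{FST} it is conjectured that the non-existence and existence regions found there meet without gaps. Their boundaries are the values of $\mu$ at which $\inf\ell$ or $\sup\ell$ equals $\ell_0$. By Proposition~\ref{Pshape}, $\inf\ell=\ell(1^-)$. Both quantities decrease strictly in $K$ where they are finite, so these values are just $\mu_1^*$ and $\mu^{**}$.

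The last remark of \cite[Section~7]{FST} conjectures that $K_4>2\sigma/(1-2\sigma)$. Here $K_4$ is a value of $K$ at which $\lim_{\lambda\to+\infty}\Lambda_4(K)/\sqrt\lambda=1-2\sigma$. Proposition~\ref{PK} gives $K_4\ge\frac54\cdot2\sigma/(1-2\sigma)$.
\end{remark}

\begin{remark}
We expect that \eqref{P} never has more than eight solutions. This is not proved here for $6/\sigma<\lambda<\lambda^*$. In that range the bounds of Lemma~\ref{Lx} are not available, and the diagrams in \cite[Section~6.2]{FST} suggest that $\ell_1+\ell_3$ need not be convex.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{Lkey}}\label{AppA}

Here $C>0$, $q>0$ and $0<\gamma<1$. Put $n=M/C=2\gamma+Lq-R$. By \eqref{gam}, \eqref{flow} and \eqref{sys},
\begin{gather*}
\dot n\ge\omega-1+n(n-\gamma),\qquad \dot\gamma=-(\omega-\gamma^2)(1-q\rho),\\
\dot R=(2-q\rho)\dot\gamma+LqR+q\dot e-q(3+\gamma)\dot\rho-\dot n .
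\end{gather*}
We use $\dot e<0$, $3+\gamma<4$ and $(2-q\rho)(1-q\rho)\ge-\frac14$. By \eqref{gam}, also
\[
\tfrac34(\omega-\gamma^2)+\gamma^2-1\ge(1-\gamma)(\tfrac12-\gamma).
\]
Together these give
\[
-\frac{q^2}{b^{1/3}}\frac{\mathrm d}{\mathrm d\tau}\Bigl(\frac{b^{1/3}R}{q^2}\Bigr)=-\dot R+2R^2-2(1-q)R\ge\mathcal P,
\]
where
\begin{align*}
\mathcal P={}&3R^2-(3Lq+3\gamma+2-2q)R\\
&+\bigl(L^2-24\rho(1-\rho)\bigr)q^2+3\gamma Lq+3\gamma^2-\tfrac32\gamma+\tfrac12 .
\end{align*}
Note that $L\ge e+6-4\rho$.

If $R=0$, then $\mathcal P>0$, because the polynomials $36-72\rho+40\rho^2$ and $3\gamma^2-\frac32\gamma+\frac12$ are positive. This proves $(i)$.

For $(ii)$, minimizing over $R$ gives
\begin{align*}
\mathcal P\ge{}&\Bigl(\frac{L^2}4+L-\frac13-24\rho(1-\rho)\Bigr)q^2+\Bigl(\bigl(\tfrac32\gamma-1\bigr)L+\gamma+\tfrac23\Bigr)q\\
&+\tfrac94\gamma^2-\tfrac52\gamma+\tfrac16 .
\end{align*}
The coefficient of $q^2$ is at least $\frac{44}3-40\rho+28\rho^2>0$. By \eqref{sys}, $\dot z\ge0$ implies $(e+4)q\ge\gamma$. So for $\gamma\ge0.9$ the linear term is at least $0.35(e+4)q\ge0.315$, while the constant term exceeds $-0.27$. Hence $\mathcal P>0$. \qed

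\section{Convexity of $\ell_1$ and $\ell_3$}\label{AppB}

Throughout, $b\le\hat b$, so $m<5/(6c^2)<\frac1{12}$ by \eqref{hat}.

\subsection{The first branch}
Let $b<\hat b$. We use Lemma~\ref{Lvar}. Here $u<\frac15$, so $g''(u)>0$ and $j<0$ on $(0,t_0]$. Put $\psi=\phi/g(u)$. Since $\psi'=j/g(u)^2$, we have $u'\psi'\ge0$ and $\psi\ge1/g(m)$. Writing $a=-u''/g(u)$ and integrating by parts,
\[
\mathcal I=\int_0^{t_0}u'\bigl(g''(u)g(u)^2\psi^3\bigr)'\dd t\ge\int_0^{t_0}g''(u)u'^2\phi\,\psi^2h(u)\dd t,\qquad h=2g'-\frac{6g}{g''}.
\]
For $u\le0.15$, we have $h(u)\ge\frac32g'(u)$, since this is equivalent to $2-15u+15u^2\ge0$. For $0.15\le u\le0.2$, we have $h(u)\ge0.465-0.24>\frac32g'(\frac1{12})$. Thus $h(u)\ge\frac32g'(m)$ along the solution.

By \eqref{j}, $\mathcal I\ge\frac32Kg'(m)\ell_m$ and $\ell_m>0$. Then \eqref{I} gives $\ell_{mm}+\frac{g'(m)}{2g(m)}\ell_m\ge0$. Since $g/G-g'/g\ge g'/(2g)$ at $m$, the function $\partial\ell=6G(m)\ell_m/g(m)$ is non-decreasing.

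\subsection{The third branch}
Here $s>s^*\ge\frac12$. Hence $Y\ge\frac5{192}$, $b<0.01Y$ and $e<0.021$. Put
\[
N=-C,\qquad \Pi=\langle p^2\rangle_+=3c+2N,\qquad p_s=1/(1-s)\ge2 .
\]
The function $\omega/p^2=\frac34p^2+p-3+\frac9{4p^2}$ is convex in $p$. So on $[1,p_s]$ it is at most $(\frac34+\frac4{39})p_s^2$. Moreover $1-u\le(1-s)\cosh t$, so $\Pi\ge p_s^2\tanh c$. Therefore
\begin{equation}\label{M}
M\le0.86\,\Pi^2 .
\end{equation}

\smallskip\noindent\emph{Case 1: $x\le u_0$.}
Then $N=\dot T_0+\int_c^{T_0}\gamma(u)\dd t\ge\dot T_0>0$. By Lemma~\ref{LT},
\[
N^2\ge5(T_0^2-c^2)\ge10c(T_0-c)\ge\frac{10cm}{\sqrt{2Y}} .
\]
With $\alpha=\sqrt{2Y}/(10c)$, this gives
\[
\frac{m\Pi}{N^{3/2}\sqrt Y}\le\frac{2m^{3/4}\alpha^{1/4}+3c\,m^{1/4}\alpha^{3/4}}{\sqrt Y}.
\]
Replace $m$ by $5/(6c^2)$ on the right. The result is decreasing in $c$ and in $Y$, and at $c^2=10$, $Y=\frac5{192}$ it is less than $1.35$. We also have $3b\le m^3$ and $g'(x)\ge g'(m)\ge1.75m$. Hence \eqref{M} yields
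\begin{equation}\label{keyB}
3bM\le1.57\,mYN^3\le(Y-b)g'(x)N^3 .
\end{equation}

Put $Z=(3+e)z$. By \eqref{dminus} and \eqref{sys},
\[
\partial D=\gamma Z\xi-\langle\omega\rangle_-,\qquad \dot Z=Z\bigl((6-L)q-\gamma\bigr),\qquad \partial\xi=\frac{\dot q}{(1-q)^3}.
\]
Let $\eta=-\xi\in(0,1)$. Differentiating \eqref{dB}, we obtain
\[
\partial^2B=\langle\omega\rangle_-+Z\Bigl(6\eta^2-L\eta^3+\gamma\eta^2(3-2\eta)-\eta^3\frac{(ez)^2M}{N^3}\Bigr).
\]
Since $\gamma\ge0$ and $\langle\omega\rangle_-\ge B\ge z$,
\[
\partial^2B\ge z-eZ+Z\eta^3\Bigl((3+\gamma)\rho-\frac{(ez)^2M}{N^3}\Bigr).
\]
Now
\[
(3+\gamma)\rho=\frac{6b\,g'(x)}{\kappa g^2},\qquad (ez)^2=\frac{18b^2}{\kappa(Y-b)g^2}.
\]
So the bracket is non-negative by \eqref{keyB}. As $e(3+e)<1$, we get $\partial^2B>0$.

\smallskip\noindent\emph{Case 2: $x>u_0$.}
Now $\gamma<0$, $q<0$ and $L\ge3$. Let $p_x=1/(1-x)>\sqrt3$. From $(1-u)''\ge u_0^2(1-u)$ we get $p_s\ge p_x\cosh(u_0c)\ge2p_x$. Since $u$ lies above its chord on $[0,c]$, we have $\Pi\ge c\,p_sp_x\ge6c$, and so $\Pi\le4N$. Also $v\le1-x$, so $z\le u_0^{-2}<5.6$. By \eqref{M}, $ezM<2N^2$, and \eqref{sys} gives $\dot q>0$.

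Put $\upsilon=\partial y/(6y)=1+\xi(1-\rho)\in(0,1)$. Then $\partial\upsilon=(1-\rho)(\partial\xi+6\xi^2\rho)>0$. Since $\partial x=6y\upsilon/g>0$,
\begin{equation}\label{xx}
\frac{\partial^2x}{\partial x}=(3-\gamma)\upsilon+\frac{\partial\upsilon}{\upsilon}\ge3\upsilon,
\end{equation}
where the left-hand side is the quotient of the second and first $\beta$-derivatives of $x$. Split the integral in \eqref{ell} at $u_0$:
\[
B=B^0+\sqrt{K/2}\;H,\qquad H=\int_{u_0}^x(G(u)-b)^{-1/2}\dd u .
\]
The integrand of $H$ is convex in $\beta$. Hence, by \eqref{xx},
\[
\partial^2H\ge(y-b)^{-3/2}\,\partial x\,\bigl(6b-3y\upsilon+3(y-b)\upsilon\bigr)>0 .
\]
The term $B^0$ is $\langle1\rangle_-$ with $x$ frozen at $u_0$, that is, with $v$ replaced by $v_0=\sqrt{2K(G(u_0)-b)}$. Put $z_0=v_0/g(u_0)$ and $e_0=3b/(G(u_0)-b)<0.04$. Then $\partial v_0=-e_0v_0$ and $\partial e_0=e_0(6+2e_0)$. Applying \eqref{dminus} twice, with $\gamma(u_0)=0$, we find
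\[
\partial^2B^0=\langle\omega\rangle_--e_0(3+e_0)z_0\ge z_0\bigl(1-e_0(3+e_0)\bigr)>0 .
\]
Thus $\partial^2B>0$ in this case too. \qed

\end{document}
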